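\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\Ss}{\mathcal S}\newcommand{\Qq}{\mathcal Q}\newcommand{\Uu}{\mathcal U}
\newcommand{\Yy}{\mathcal Y}\newcommand{\Ff}{\mathcal F}\newcommand{\Oo}{\mathcal O}
\newcommand{\Ll}{\mathcal L}
\newcommand{\cl}{\operatorname{Cl}}\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Sth}{\operatorname{Sth}}\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\id}{\operatorname{id}}\newcommand{\Szar}{\overline{\Ss}^{\rm zar}}

\begin{document}

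\title[Strong Nash uniformization]{Strong Nash uniformization of semialgebraic sets\\ by Nash manifolds with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carbone and Fernando proved that a closed chessboard set is the image of a Nash manifold with corners under a proper polynomial map that is a Nash diffeomorphism over its interior and preserves the number of connected components. We prove a strong form of this result for every pure dimensional semialgebraic set $\Ss$. Our map is a Nash diffeomorphism over all the points at which $\Ss$ is already a Nash (quasi-)manifold with corners, divisorial or not. In addition, for every open semialgebraic subset $V$ of $\Ss$, the connected components of the inverse image of $V$ correspond bijectively to the components of $V$ connected by analytic paths. Both properties are optimal. In particular, chessboard sets have uniformizations with connected fibers, which induce surjections of fundamental groups. We show that the fundamental group itself cannot always be preserved. The main tool is a compactification theorem for bounded Nash maps on arbitrary Nash manifolds with corners.
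\end{abstract}

\maketitle

\section{Introduction}

Hironaka's theorem \cite{hi} replaces a complex algebraic variety by a smooth one through a proper birational morphism. This morphism is an isomorphism over all the points that were already smooth. By Zariski's main theorem, the connected components of its fibers correspond to the local branches of the variety. Our purpose is to obtain both properties for semialgebraic sets. Nash manifolds with corners take the place of smooth varieties, and components connected by analytic paths take the place of branches.

\subsection{Semialgebraic setting}
We write $\cl(\Ss)$ and $\Szar$ for the closure and the Zariski closure of a semialgebraic set $\Ss\subset\R^m$. A {\em Nash map} on $\Ss$ is the restriction of an analytic semialgebraic map defined on an open semialgebraic neighborhood of $\Ss$. The set of points near which $\Ss$ is a Nash manifold is denoted $\Sth(\Ss)$.

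A semialgebraic set $\Qq\subset\R^n$ is a $d$-dimensional {\em Nash manifold with corners} if, in suitable Nash coordinates centered at any of its points, it is $\{x_1\geq0,\ldots,x_k\geq0,\,x_{d+1}=\cdots=x_n=0\}$. The integer $k\leq d$ is the {\em depth} of the point. The points of depth $0$ form $\Int(\Qq)$ and the others form $\partial\Qq$. The {\em strata} of $\Qq$ are the connected components of the sets of points of a given depth. The corners are {\em divisorial} if each point of depth $k$ is adherent to $k$ different strata of depth $1$. This fails for the teardrop $\{x\geq0,\,y^2\leq x^2-x^4\}$ and, in contrast with \cite{cf}, we do not assume it. A {\em Nash quasi-manifold with corners} is a set whose closure is a Nash manifold with corners and which is a union of strata of its closure.

Suppose $\Ss$ is pure dimensional. Its {\em corner locus} $\Cor(\Ss)$ consists of the points of $\cl(\Ss)$ that have an open semialgebraic neighborhood $\Omega$ such that $\cl(\Ss)\cap\Omega$ is a Nash manifold with corners and $\Ss\cap\Omega$ is a union of its strata. It is an open semialgebraic subset of $\cl(\Ss)$ (Lemma \ref{cor}), hence a Nash manifold with corners, and $\Int(\Cor(\Ss))=\Sth(\Ss)$.

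A set is {\em connected by analytic paths} if any two of its points are joined by an analytic path inside it. By \cite[Thm.9.2]{fe} a semialgebraic set is, in a unique way, a finite irredundant union of maximal semialgebraic subsets with this property. These are its {\em components connected by analytic paths}. Following \cite{cf2}, $\Ss$ is {\em locally connected by analytic paths} if each point has a basis of open semialgebraic neighborhoods in $\Ss$ that are connected by analytic paths.

\subsection{Nash uniformization of chessboard sets}
A semialgebraic set $\Ss$ is a {\em chessboard set} if $\Szar$ is non-singular and pure dimensional, and $\Ss$ lies between a union of connected components of the complement of a normal-crossings divisor of $\Szar$ and the closure of this union. Bierstone and Parusi\'nski \cite{bp} transform a closed pure dimensional semialgebraic set into a closed chessboard set. Their map is an isomorphism outside an algebraic set of smaller dimension, which may contain smooth points. Carbone and Fernando took the next step.

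\begin{thm}[{\cite[Thm.1.6]{cf}}]\label{cf}
Let $\Ss$ be a $d$-dimensional closed chessboard set. There exist a non-singular real algebraic set $X$ of pure dimension $d$, a $d$-dimensional Nash manifold with divisorial corners $\Qq$ closed in $X$, and a proper surjective polynomial map $f:X\to\Szar$ such that $f(\Qq)=\Ss$ and $f|_\Qq$ is a Nash diffeomorphism over $\Sth(\Ss)$. The Zariski closure of $\partial\Qq$ is a normal-crossings divisor, and $\Qq$ has as many connected components as $\Ss$.
\end{thm}

They also treat non-closed chessboard sets by means of quasi-manifolds \cite[Thm.1.8]{cf}, and general semialgebraic sets outside an unspecified subset of smaller dimension \cite[Cor.1.10]{cf}. Connectedness is controlled only globally. For instance, their drilling blow-up of a point where two opposite quadrants touch has a disconnected fiber.

\subsection{Strong Nash uniformization of semialgebraic sets}
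Our main result is the following.

\begin{thm}[Strong Nash uniformization]\label{main}
Let $\Ss\subset\R^m$ be a semialgebraic set of pure dimension $d$. Let $\Uu$ be $\Cor(\Ss)$, or any open semialgebraic subset of $\Cor(\Ss)$ that contains $\Sth(\Ss)$. There exist a non-singular real algebraic set $X\subset\R^n$ of pure dimension $d$, a $d$-dimensional Nash manifold with corners $\Qq$ closed in $X$, and a proper polynomial map $f:X\to\Szar$ such that:
\begin{itemize}
\item[(i)] $f(\Qq)=\cl(\Ss)$, and $\Ss^\bullet:=\Qq\cap f^{-1}(\Ss)$ is a Nash quasi-manifold with corners whose closure is $\Qq$. Thus $f|_{\Ss^\bullet}:\Ss^\bullet\to\Ss$ is proper and surjective, and $\Ss^\bullet=\Qq$ if $\Ss$ is closed.
\item[(ii)] $\Qq\cap f^{-1}(\Uu)$ is dense in $\Qq$, and $f$ maps it Nash diffeomorphically onto $\Uu$.
\item[(iii)] For every open semialgebraic subset $V$ of $\Ss$, the assignment $D\mapsto f(D)$ is a bijection between the connected components of $\Qq\cap f^{-1}(V)$ and the components of $V$ connected by analytic paths.
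\item[(iv)] If $\Uu$ has divisorial corners, so has $\Qq$, and the Zariski closure of $\partial\Qq$ is a normal-crossings divisor of $X$.
\end{itemize}
\end{thm}

\begin{remarks}
(i) The set $\Uu=\Cor(\Ss)$ cannot be enlarged: if $f|_\Qq$ is a Nash diffeomorphism over a neighborhood of $x$, then $x\in\Cor(\Ss)$. Nor can any uniformization have fewer connected components over $V$, because the image of each of them is connected by analytic paths.

(ii) Theorem \ref{cf} follows by taking $\Uu:=\Sth(\Ss)$ and $V:=\Ss$, and adding to $X$ a disjoint copy of $\Szar$ to make $f$ surjective.

(iii) If $\Ss$ is not pure dimensional, apply the theorem for each $k$ to the closure in $\Ss$ of the set of points of local dimension $k$. The disjoint union is a uniformization of $\Ss$ that alters no point near which $\Ss$ is a Nash quasi-manifold with corners. Property (iii) cannot be added. Indeed, the union of a disc and a line through its center has these two sets as components connected by analytic paths, and they overlap inside $\Sth(\Ss)$.

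(iv) The birational analogue of property (ii), resolution preserving all normal crossings, fails because of the pinch point \cite[\S1]{bm}. One has to admit further singularities \cite{bbr} or stacks \cite{wl}. Our map $f$ is not required to be birational, and its construction is not canonical.
\end{remarks}

\subsubsection{Compactification of Nash maps}
The main tool in the proof of Theorem \ref{main} is the following result.

\begin{thm}[Compactification]\label{comp}
Let $\Uu$ be a Nash manifold with corners, $g:\Uu\to\R^m$ a bounded Nash map and $A\subset\R^m$ a semialgebraic set. Up to Nash diffeomorphism, $\Uu$ is a dense open subset of a compact Nash manifold with corners $\Qq$ such that:
\begin{itemize}
\item[(i)] $g$ extends to a Nash map $\overline g:\Qq\to\R^m$.
\item[(ii)] $\Qq\setminus\Uu$ and $\overline g^{-1}(A)\setminus\Uu$ are unions of strata of $\Qq$ contained in $\partial\Qq$.
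\item[(iii)] If $\Uu$ has divisorial corners, so has $\Qq$.
\end{itemize}
\end{thm}

When $\partial\Uu=\varnothing$, the extension of a bounded Nash function is due to Shiota \cite[Prop.VI.2.8]{sh}. His method already gives uniformizations that preserve $\Sth(\Ss)$, but they separate its connected components. Fichou and Shiota \cite[Prop.4.9]{fs} extend a bounded function with only normal-crossings singularities, keeping this property. For divisorial corners and no map, the compactification is \cite[Thm.1.9]{cf}. We need arbitrary corners and an arbitrary map at the same time.

\subsection{Applications}
Property (iii) yields a version of Zariski's main theorem.

\begin{cor}[Connected fibers]\label{fib}
For a pure dimensional semialgebraic set $\Ss$ the following assertions are equivalent:
\begin{itemize}
\item[(a)] $\Ss$ is locally connected by analytic paths.
\item[(b)] The map $f|_{\Ss^\bullet}:\Ss^\bullet\to\Ss$ of Theorem {\rm\ref{main}} has connected fibers.
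\item[(c)] Some proper surjective Nash map from a Nash quasi-manifold with corners onto $\Ss$ has connected fibers.
\end{itemize}
They hold for every chessboard set. They imply that $f|_{\Ss^\bullet}$ is bijective on $\pi_0$ and surjective on $\pi_1$.
\end{cor}

One may then hope to preserve the homotopy type of a chessboard set. This is impossible, and injectivity on $\pi_1$ already fails.

\begin{thm}\label{pi}
There exists a compact connected $d$-dimensional chessboard set $\Ss\subset\R^d$, for some $d$, with $\pi_1(\Ss)\cong\Z/3$ and the following property. If $\Qq$ is a connected Nash manifold with corners and $f:\Qq\to\Ss$ is a Nash map that is a Nash diffeomorphism over $\Sth(\Ss)$, then $\pi_1(\Qq)$ is trivial or has a subgroup of index $2$. In particular, $\pi_1(\Qq)\not\cong\pi_1(\Ss)$.
\end{thm}

\subsection{Structure of the article}
Section \ref{s2} lists the results we quote and shows that the corner locus is semialgebraic. In Section \ref{s3} we resolve families of hypersurfaces that can only be numbered locally. In Section \ref{s4} we prove Theorem \ref{comp}. Section \ref{s5} contains the proofs of Theorem \ref{main}, Corollary \ref{fib} and Theorem \ref{pi}.

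\section{Preliminary results}\label{s2}

Nash manifolds are affine and pure dimensional, and we regard $\R\PP^n$ as a non-singular algebraic subset of an affine space. We use freely triangulations, the semialgebraic Tietze theorem and Nash tubular neighborhoods \cite{bcr}.

\subsection{Resolution of singularities}
A {\em variety} is a reduced, pure dimensional, quasi-projective $\R$-scheme. An {\em snc divisor} of a smooth variety is a finite union of smooth hypersurfaces in general position. A {\em blow-up over} a nowhere dense closed set $B$ is the blow-up of a closed subscheme supported in $B$, or in its inverse image if other blow-ups have already been performed. A composition of blow-ups over $B$ is a blow-up over $B$ \cite[Lem.5.1.4]{rg}.

\begin{fact}\label{res}
Let $B,D$ be nowhere dense closed subsets of a variety $X$ such that $X\setminus B$ is smooth and $D\setminus B$ is an snc divisor of it. There exists a blow-up $\pi:X'\to X$ over $B$ such that $X'$ is smooth and $\pi^{-1}(B)$ and $\pi^{-1}(B\cup D)$ are snc divisors.
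\end{fact}

To see this, blow up $B$, apply \cite{hi}, and then apply resolution preserving simple normal crossings (\cite{sz}, \cite{bm}, \cite[Thm.10.45]{ko}).

\subsection{Nash functions}
Let $M$ be a Nash manifold. A {\em Nash snc divisor} $E$ of $M$ is a finite union of closed Nash submanifolds $E_j$ of codimension $1$ in general position, called its components. A Nash function is {\em $E$-monomial} if it is locally a unit times a product of powers of local equations of the $E_j$. A sheaf of Nash ideals is {\em finite} if it is generated by finitely many Nash functions on each member of a finite open semialgebraic covering. The ideal sheaf of a closed Nash submanifold is finite.

\begin{fact}[Efroymson, {\cite[Thm.II.4.1]{sh}}]\label{app}
If $\varphi$ and $\varepsilon>0$ are continuous semialgebraic functions on $M$, there is a Nash function $\psi$ on $M$ with $|\varphi-\psi|<\varepsilon$.
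\end{fact}

In particular, $M$ carries proper Nash functions. Also, let $s$ be a continuous semialgebraic map on a closed semialgebraic set $C\subset M$. Then there are Nash maps on $M$ whose graphs over $C$ lie in any given open semialgebraic neighborhood of the graph of $s$.

\begin{fact}[\cite{cs}]\label{glob}
A finite sheaf of Nash ideals on $M$ is generated by finitely many global Nash functions.
\end{fact}

\begin{fact}[Artin--Mazur, {\cite[Thm.8.4.4]{bcr}}]\label{am}
Given finitely many Nash functions on $M$, one can identify $M$ with a Zariski dense open semialgebraic subset of $X(\R)$, where $X$ is a smooth affine variety on which the given functions are regular.
\end{fact}

For $x\in M$, the ring $\Oo_{X,x}$ and the ring of Nash germs at $x$ have the same completion. Suppose the given functions include generators of the ideals of the components $E_j$ of a Nash snc divisor. On a Zariski open neighborhood of $M$ in $X$ they then define smooth hypersurfaces in general position, whose traces on $M$ are the $E_j$. After replacing $X$ by this neighborhood, we say that $E$ has been {\em made algebraic}.

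\subsection{Nash manifolds with corners}
A Nash subset $Y\subset M$ {\em has only normal crossings} if it is locally a union of coordinate hyperplanes.

\begin{fact}[{\cite[Thms.1.6, 1.11, 1.12]{fgr}}]\label{env}
{\rm(i)} If $Y\subset M$ has only normal crossings, finitely many open semialgebraic sets cover $M$, on each of which $Y=\{u_1\cdots u_r=0\}$ for Nash functions $u_1,\ldots,u_r$ $(r\geq0)$ with independent differentials.

{\rm(ii)} A Nash manifold with corners $\Qq$ is a closed subset of a Nash manifold $M$ of the same dimension, which has a Nash subset $Y$ with only normal crossings and the following property. Around each point of $\Qq$ there are coordinates in which $Y=\{u_1\cdots u_r=0\}$ and $\Qq=\{u_1\geq0,\ldots,u_r\geq0\}$. If the corners are divisorial, $Y$ can be taken to be a Nash snc divisor.
\end{fact}

We call $(M,Y)$ an {\em envelope} of $\Qq$. It can be shrunk to any open semialgebraic neighborhood of $\Qq$ in $M$.

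\begin{fact}[{\cite[Main Thm.1.4, Thm.1.5, Lem.7.4]{fe}}]\label{path}
A semialgebraic set that lies between a connected Nash manifold and its closure is connected by analytic paths.
\end{fact}

This applies to each connected open semialgebraic subset $D$ of a Nash quasi-manifold with corners. Indeed, $\Sth(D)$ is dense in $D$, and it is connected because each point of $D$ has small neighborhoods that meet $\Sth(D)$ in a connected set.

\subsection{The corner locus}
Compare the next lemma with the semialgebraicity of the normal-crossings locus proved in \cite{fgr}.

\begin{lem}\label{cor}
If $\Ss$ has pure dimension $d$, then $\Cor(\Ss)$ is an open semialgebraic subset of $\cl(\Ss)$.
\end{lem}
\begin{proof}
Openness is clear. Let $T$ be a closed semialgebraic set of pure dimension $e$ and let $Z$ be its Zariski closure, regarded as a variety. Call {\em sheets} of $T$ at $x$ the irreducible components of the complex analytic germ $Z_x$ that meet $T_x$ in dimension $e$. Let $\nu:\widetilde Z\to Z$ be the normalization and let $\widetilde T$ be the closure in $\widetilde Z(\R)$ of $\nu^{-1}(T\setminus\operatorname{Sing}Z)$. The sheets at $x$ correspond to the points of $\widetilde T\cap\nu^{-1}(x)$, and they cover $T_x$. A sheet is smooth if and only if $\widetilde Z$ is smooth and $\nu$ is an immersion at the corresponding point. In that case it is the complexification of a germ of Nash manifold. Thus the number of sheets, their smoothness and their tangent spaces are described by first order formulas in $x$.

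Put $A:=\cl(\Ss)$ and $B:=A\setminus\Sth(A)$, which is semialgebraic \cite[\S2.A]{fe}. Let $B'$ be the set of points where $B$ has dimension $d-1$. Consider the following semialgebraic conditions on $x\in A$:
\begin{itemize}
\item[(1)] $A$ has exactly one sheet at $x$, and it is smooth.
\item[(2)] $B_x=B'_x$, the sheets of $B'$ at $x$ are smooth, and their tangent spaces are hyperplanes in general position in the tangent space to the sheet of $A$.
\item[(3)] The tangent cone of $A$ at $x$ is convex.
\end{itemize}
They hold if $A$ is a Nash manifold with corners near $x$. Conversely, under (1) the germ $A_x$ is the closure of its interior in a germ of Nash manifold, and $B_x$ is its frontier. By (2), it is a union of closed orthants in suitable coordinates. By (3) this union is convex, hence an intersection of coordinate half-spaces \cite[Thm.2.1]{cf}.

Consequently, the set $A^k$ of points near which $A$ is a Nash manifold with corners, and which have depth $k$, is semialgebraic. One obtains $\Cor(\Ss)$ by removing from $\bigcup_kA^k$, for each $k$, the closure of the frontier of $\Ss\cap A^k$ in $A^k$.
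\end{proof}

\section{Resolution of multidivisors}\label{s3}

The local faces of a manifold with non-divisorial corners cannot be numbered globally. We therefore need a resolution procedure that preserves normal crossings and treats all local branches symmetrically.

\subsection{Factorization of an ideal}
A smooth subvariety of codimension $k$ is {\em transversal} to an snc divisor $E$ at a point if $k$ generators of its ideal, together with equations of the components of $E$ through the point, are part of a regular system of parameters. We write $V(J)$ for the subscheme defined by an ideal sheaf $J$. The next lemma is a variant of the factorizing resolution of Bravo and Villamayor \cite{bv}, in which the transversal points of $E$ are left untouched. Its second step is a blow-up in the style of N\'eron.

\begin{lem}\label{fac}
Let $X$ be a smooth variety of dimension $d$ and $E$ an snc divisor. Let $J$ be an ideal sheaf locally generated by $k\geq1$ elements, with $V(J)$ nowhere dense. Let $B\subset V(J)$ be the closed set where $V(J)$ fails to be smooth of codimension $k$ and transversal to $E$. There exists a blow-up $\pi:X'\to X$ over $B$ such that $X'$ is smooth, $E':=\pi^{-1}(E\cup B)$ is an snc divisor and
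$$
J\Oo_{X'}=\Ll\cdot I_{Z'}.
$$
Here $\Ll$ is an invertible ideal sheaf, equal to $\Oo_{X'}$ outside $\pi^{-1}(B)$, and $Z'$ is empty or smooth of codimension $k$ and transversal to $E'$.
\end{lem}
\begin{proof}
{\sc Step 1. Resolution of the zero set.} Let $X_0$ be the blow-up of $B$ and let $Z_0$ be the closure in $X_0$ of $V(J)\setminus B$. Fact \ref{res} gives a blow-up $Z_1\to Z_0$ over $B$ such that $Z_1$ is smooth and the inverse image $D\subset Z_1$ of $E\cup B$ is an snc divisor. Call an irreducible component of $D$ {\em vertical} if it lies over $B$, and {\em horizontal} otherwise.

By transversality outside $B$, each horizontal component lies over exactly one irreducible component $E_j$ of $E$, and has multiplicity $1$ in the pull-back of $E_j$. Two horizontal components over the same $E_j$ meet only over $B$. After blowing up such intersections, we may assume that they are disjoint.

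Let $X_1\to X_0$ be the blow-up with the same center as $Z_1\to Z_0$, so that $Z_1\subset X_1$. The variety $X_1$ may be singular. Put $J_1:=J\Oo_{X_1}$, $P:=I_{Z_1}$ and ${\mathfrak b}:=I_B\Oo_{X_1}$, which is invertible. We have $J_1\subset P$, with equality outside $V({\mathfrak b})$, so ${\mathfrak b}^cP\subset J_1$ for some $c$. Let $a\geq1$ bound all the multiplicities of the pull-backs of the $E_j$ to $Z_1$.

{\sc Step 2. Rescaling of the equations.} Let $X_2\to X_1$ be the blow-up of $J_1+{\mathfrak b}^{a+c}$ and let $\Ll$ be the pull-back of this ideal. Write $J\Oo_{X_2}=\Ll J_2$ and $Z_2:=V(J_2)$. We claim: {\em along $Z_2$, the variety $X_2$ is smooth, the inverse image of $E\cup B$ is an snc divisor, and $Z_2$ is smooth of codimension $k$ and transversal to it}.

Let $\operatorname{Spec}R\subset X_1$ be an open set on which $J_1=(u_1,\ldots,u_k)$ and ${\mathfrak b}=(b)$. At the points of $Z_2$ no $u_i$ generates $\Ll$. Thus the part of $Z_2$ over $\operatorname{Spec}R$ lies in the chart with ring
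$$
R':=R[u_1',\ldots,u_k']\subset R[1/b],\qquad u_i':=u_i/b^{a+c},
$$
where $J_2=(u'):=(u_1',\ldots,u_k')$. From $b^cP\subset J_1$ we get
\begin{equation}\label{small}
PR'\subset b^a\cdot(u').
\end{equation}
Hence there is a surjection $R/P\to R'/(u')$. It is injective, because it is an isomorphism after inverting $b$, and $b$ is not a zero divisor of $R/P$. So $Z_2\cong Z_1$.

Fix a closed point $z\in Z_2$. Lift to $X_1$ a regular system of parameters $t_1,\ldots,t_{d-k}$ of $Z_1$ at $z$ adapted to $D$. The $d$ elements $u_i',t_i$ generate the maximal ideal of $\Oo_{X_2,z}$, so this ring is regular. If $e_j$ is an equation of $E_j$, then
$$
b\equiv wt^\beta,\qquad e_j\equiv w_jt^{\alpha_j}\tau_j\pmod P,
$$
where $w,w_j$ are units. The variables occurring in $t^\beta$ are the equations of the vertical components through $z$, and only these occur in $t^{\alpha_j}$. Each $\tau_j$ is $1$ or a horizontal variable, and different indices $j$ give different variables.

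By \eqref{small}, $b$ is a unit times $t^\beta$ in $\Oo_{X_2,z}$, so $t^{\alpha_j}$ divides $b^a$. Using \eqref{small} again, $e_j=t^{\alpha_j}e_j'$ with $e_j'\equiv w_j\tau_j$ modulo $(u')$. Therefore the $u_i'$, the vertical variables and those $e_j'$ that are not units are part of a regular system of parameters. This proves the claim.

{\sc Step 3. Resolution away from $Z_2$.} Consider the closed set where $X_2$ is singular or the inverse image of $E\cup B$ is not an snc divisor. It lies over $B$ and does not meet $Z_2$. Apply Fact \ref{res} over this set.
\end{proof}

\subsection{Multidivisors}
\begin{defn}
A {\em multidivisor} $\Yy$ on a Nash manifold $N$ assigns to each $x\in N$ a finite unordered family $\Yy_x$ of non-zero principal ideals of Nash germs, called its {\em branches} at $x$. Repetitions are allowed. We require a finite open semialgebraic covering of $N$ such that, on each of its members, there are Nash functions $u_1,\ldots,u_r$ with $\Yy_x=\{(u_i):u_i(x)=0\}$. The number of branches at $x$ is denoted $\mu(x)$.

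Let $E$ be a Nash snc divisor of $N$. A point $x$ is {\em good} for $(N,E,\Yy)$ if generators of the branches at $x$, together with equations of the components of $E$ through $x$, have independent differentials at $x$. Otherwise it is {\em bad}.
\end{defn}

The bad points form a closed semialgebraic set, and $\mu$ is bounded and upper semi-continuous. As in resolution preserving simple normal crossings \cite{sz,bm}, we argue by descending induction on the number of branches.

\begin{prop}\label{multi}
Given $(N,E,\Yy)$, there exist a triple $(N',E',\Yy')$ without bad points and a proper Nash map $\pi:N'\to N$ that is an isomorphism of triples over the set of good points. Moreover, $\pi^{-1}(E)\subset E'$, and $E$-monomial functions pull back to $E'$-monomial functions.
\end{prop}
\begin{proof}
Suppose there are bad points, and let $k\geq1$ be the maximum of $\mu$ on them. It suffices to construct one such modification that lowers $k$ or removes all bad points. The set $B_0$ of bad points with $\mu=k$ is closed in $N$ and lies in the open set $N^*:=\{\mu\leq k\}$.

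Let ${\mathcal J}$ be the ideal sheaf on $N^*$ whose stalk at $x$ is the sum of the branches if $\mu(x)=k$, and the unit ideal otherwise. On a member of the covering it equals $\prod_{|I|=k}(u_i:i\in I)$, so it is finite. By Facts \ref{glob} and \ref{am} we may assume $N^*\subset X(\R)$, where $X$ is a smooth variety on which $E\cap N^*$ has been made algebraic and ${\mathcal J}$ is generated by an algebraic ideal sheaf $J$. The minimal number of generators of an ideal is unchanged by completion. After shrinking $X$ around $N^*$, the ideal $J$ is therefore locally generated by $k$ elements.

Apply Lemma \ref{fac}, and note that $B\cap N^*=B_0$. The ideal that is blown up induces a finite sheaf on $N^*$ whose zero set lies in $B_0$. Extend it by the unit ideal on $N\setminus B_0$ and choose global generators $a_0,\ldots,a_l$ on $N$. Let $N'\subset N\times\R\PP^l$ be the closure of the graph of $[a_0:\cdots:a_l]$, with projection $\pi$. A blow-up does not depend on the generators. So $N'$ is Nash diffeomorphic over $N^*$ to the inverse image of $N^*$ in $X'(\R)$, and it is a graph over $N\setminus B_0$. Thus $N'$ is a Nash manifold and $\pi$ is proper.

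The set $E':=\pi^{-1}(E\cup B_0)$ is a Nash snc divisor. Its components are the strict transforms of the $E_j$ and the real parts of the divisors lying over $B$. The latter are closed in $N'$ because $B_0$ is closed in $N$. Local equations of the $E_j$ pull back to $E'$-monomial functions, as this holds on $X'$.

Over $N\setminus B_0$ put $\Yy':=\Yy$. Let $x'$ lie over a point $x$ with exactly $k$ branches $(u_1),\ldots,(u_k)$, and let $\ell$ generate $\Ll$ at $x'$. Write $u_i\circ\pi=\ell u_i'$ and put $\Yy'_{x'}:=\{(u_i'):u_i'(x')=0\}$. The two definitions agree if $x\notin B_0$, since $\ell$ is then a unit. To obtain a finite covering near $\pi^{-1}(B_0)$, take the open sets where all but $k$ prescribed functions of the original covering are non-zero, and cover their inverse images by finitely many sets on which $\Ll$ is principal. Hence $\Yy'$ is a multidivisor.

A point $x'$ over $B_0$ has at most $k$ branches. If it has $k$, then $x'\in Z'$ and $u_1',\ldots,u_k'$ generate the ideal of $Z'$, so $x'$ is good. All remaining bad points thus have fewer than $k$ branches.
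\end{proof}

\section{Compactification of Nash manifolds with corners}\label{s4}

\subsection{Extension of Nash functions}
The first lemma is Shiota's argument \cite[\S VI.2]{sh}.

\begin{lem}\label{shi}
Let $\Ff$ be a finite set of bounded Nash functions on a Nash manifold $M$. There exist a Nash manifold $N$ and a Nash snc divisor $E\subset N$ such that $M$ is a union of connected components of $N\setminus E$ and has compact closure in $N$. Each function of $\Ff$ has a Nash extension to $N$, which is $E$-monomial if the function has no zeros on $M$.
\end{lem}
\begin{proof}
Apply Fact \ref{am} to $\Ff$, to the inverses of its nowhere zero members, and to a proper Nash function. We get $M\subset X_0(\R)$, and $M$ is closed because of the proper function. Embed $X_0$ in some $\PP^l$ and take the closure of the graph of $\Ff$ in $\PP^l\times(\PP^1)^\Ff$. Fact \ref{res} turns it into a smooth projective variety $X\supset X_0$ such that $X\setminus X_0$ is an snc divisor.

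Let $N\subset X(\R)$ be the set where all the functions of $\Ff$ are finite, and let $E:=N\setminus X_0(\R)$. By boundedness, $N$ contains the closure of $M$. The nowhere zero members of $\Ff$ are invertible on $X_0$, so they are $E$-monomial.
\end{proof}

Local equations of non-divisorial faces are not restrictions of global Nash functions. Still, their behavior at infinity is governed by finitely many global functions. We show this with the rescaling used in Tougeron's implicit function theorem.

\begin{lem}\label{hen}
Let $C\subset V\subset M$ be semialgebraic sets, with $C$ closed and $V$ open in the Nash manifold $M$. Let $w$ be a Nash function on $V$. There exists a finite set $\Ff$ of bounded Nash functions on $M$, containing a function $\delta>0$, with the following property. Suppose $M$ is an open semialgebraic subset of a Nash manifold $N$ to which all members of $\Ff$ have Nash extensions. Then $\cl_N(C)$ has an open semialgebraic neighborhood $\Omega$ such that $\Omega\cap M\subset V$ and $\delta w|_{\Omega\cap M}$ has a Nash extension to $\Omega$.
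\end{lem}
\begin{proof}
Choose a bounded Nash function $\chi$ on $M$ with $\chi\geq1$ on $C$ and $C':=\{\chi\geq0\}\subset V$. We first express $w$ on $C'$ in terms of global functions. For this purpose we may assume, using a tubular neighborhood, that $M$ is open in $\R^m$.

Apply Fact \ref{am} on $V$ to $w$ and the coordinates, and take generators of the ideal of the resulting variety. We obtain a Nash map $s:V\to\R^q$ with $s_1=w$ and a polynomial map $P:\R^m\times\R^q\to\R^l$ such that, for all $x\in V$,
$$
P(x,s(x))=0,\qquad\operatorname{rank}\partial_yP(x,s(x))=q.
$$
Let $L_0(x)$ be a Nash left inverse of this matrix.

Let $\Pi$ be the Euclidean space of polynomial maps $\R^q\to\R^q$ of degree at most $\deg P$. The implicit function theorem gives $\eta,\eta'>0$ and a Nash map $\Theta$ on the ball $\{F\in\Pi:\|F\|<2\eta\}$ such that $\Theta(F)$ is the only zero of $\id+F$ of norm less than $\eta'$. For a vector $v$ and a matrix $L$ put
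$$
F_{x,\lambda,v,L}(z):=\lambda^{-1}L\,P(x,v+\lambda z)-z.
$$
The element $F_{x,\lambda,s(x),L_0(x)}\in\Pi$ is a polynomial in $\lambda$, with Nash coefficients in $x$, that vanishes at $\lambda=0$. By Fact \ref{app} there is a Nash function $\lambda>0$ on $M$ for which it has norm less than $\eta$ on $C'$. Fix this $\lambda$. Approximating $s$ and $L_0$ over $C'$, we find Nash maps $v$ and $L$ on $M$ such that
$$
\|c\|<\eta\quad\text{and}\quad\|s-v\|<\eta'\lambda\quad\text{on $C'$},\qquad\text{where }c(x):=F_{x,\lambda(x),v(x),L(x)}.
$$
The map $c:M\to\Pi$ is Nash. On $C'$ the vector $(s-v)/\lambda$ is a zero of $\id+c$, so
\begin{equation}\label{newton}
w=v_1+\lambda\,\Theta_1(c)\quad\text{on $C'$}.
\end{equation}

Put $\delta:=(1+v_1^2+\lambda^2)^{-1}$ and $\widetilde c:=c/\sqrt{1+\|c\|^2}$. Let $\Ff$ consist of $\chi,\delta,\delta v_1,\delta\lambda$ and the components of $\widetilde c$. If they extend to $N$, then $c$ extends to the open set $\{\|\widetilde c\|<1\}$. Its subset $\Omega:=\{\chi>0,\ \|c\|<2\eta\}$ contains $\cl_N(C)$, and \eqref{newton} extends $\delta w$ to $\Omega$.
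\end{proof}

\subsection{Extension of normal crossings}
\begin{lem}\label{ext}
Let $Y\subset M$ have only normal crossings. In Lemma {\rm\ref{shi}} we may require that $N$ carries a multidivisor whose branches at each point of $M$ are the ideals of the local branches of $Y$.
\end{lem}
\begin{proof}
{\sc Step 1. A good covering.} Triangulate the closure of a bounded copy of $M$ compatibly with $M$, with the open sets of Fact \ref{env}(i) and with their hypersurfaces $\{u_i=0\}$. Let $V_\alpha$ be the open stars of the open simplices contained in $M$. Each $V_\alpha$ lies in one of those open sets and inherits functions $u_{\alpha i}$.

A non-empty intersection $V_\alpha\cap V_\beta$ is again a star. Thus the zero sets of the $u_{\alpha i}$ and of the $u_{\beta j}$ in it are empty or connected. By the identity principle, the non-empty ones form the same family of hypersurfaces for $\alpha$ and for $\beta$. When $u_{\alpha i}$ and $u_{\beta j}$ define the same hypersurface, their quotient is a nowhere zero Nash function. Call {\em transition units} of $V_\alpha\cap V_\beta$ these quotients and those $u_{\alpha i},u_{\beta j}$ that have no zeros there.

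{\sc Step 2. Extension.} Approximating an affine rescaling of a partition of unity, we find bounded Nash functions $\chi_\alpha$ on $M$ such that $C_\alpha:=\{\chi_\alpha\geq0\}\subset V_\alpha$ and the sets $\{\chi_\alpha\geq1\}$ cover $M$. Apply Lemma \ref{hen} to each $u_{\alpha i}$ and $C_\alpha\subset V_\alpha$. Apply it also to $w^{\pm1}$ and $C_\alpha\cap C_\beta\subset V_\alpha\cap V_\beta$, for each transition unit $w$. Add to $\Ff$ all the resulting functions and the $\chi_\alpha$, and apply Lemma \ref{shi}. Let $\delta$ be the product of the positive functions provided by Lemma \ref{hen}. It is $E$-monomial.

The compact sets $K_\alpha:=\cl_N(M)\cap\{\chi_\alpha\geq1\}$ cover $K:=\cl_N(M)$, and $K_\alpha\cap K_\beta\subset\cl_N(C_\alpha\cap C_\beta)$. Hence $\delta u_{\alpha i}$ has an extension $\overline u_{\alpha i}$ near $K_\alpha$, whose germs are non-zero, and $\delta w^{\pm1}$ extend near $K_\alpha\cap K_\beta$. Identities that hold on the open set $M$ hold between germs at all points of $K$. As $(\delta w)(\delta w^{-1})=\delta^2$, the extension of $\delta w$ is $E$-monomial near $K_\alpha\cap K_\beta$.

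For $x$ near $K_\alpha$, divide each germ $\overline u_{\alpha i}$ by its largest $E$-monomial factor and discard the units. This gives a family of ideals $\Yy^\alpha_x$. By the previous paragraph, $\Yy^\alpha_x=\Yy^\beta_x$ for $x$ near $K_\alpha\cap K_\beta$. By compactness the $\Yy^\alpha$ glue on a neighborhood of $K$.

A germ that is not divisible by an equation of $E_j$ remains so at nearby points of $E_j$. So the resulting family is locally defined by fixed Nash functions. Cover $K$ by finitely many open semialgebraic sets on which this happens, and replace $N$ by their union.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}
\begin{proof}
{\sc Step 1. Resolution at infinity.} Let $(M,Y)$ be an envelope of $\Uu$ to which $g$ extends as a bounded Nash map. Let $\rho>0$ be a bounded Nash function on $M$ such that $1/\rho$ is proper. Let $\Ff$ consist of $\rho$, the components of $g$, and the functions $(p\circ g)^2+\rho^2$, where $p$ runs over the polynomials of a description of $A$.

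Lemma \ref{ext} gives a triple $(N,E,\Yy)$ for which all points of $M$ are good. By Proposition \ref{multi} we may assume that all points of $N$ are good. The conclusions of Lemma \ref{shi} are preserved.

{\sc Step 2. Cutting along $E$.} We perform the drilling blow-up of the components $E_j$ (see \cite[\S5]{fe}, \cite[\S3]{cf}). Let $e_j$ be a Nash map on $N$ whose components generate the ideal sheaf of $E_j$, and consider the Nash embedding
$$
\theta:x\mapsto\big(x,(e_j(x)/\|e_j(x)\|)_j\big)
$$
of $N\setminus E$. Identify $\Uu$ with $\theta(\Uu)$ and let $\Qq$ be its closure. It is compact, and $g$ extends to it through the projection to $N$.

Fix a point of $\Qq$. Take a coordinate cube of $N$ centered at its projection, in which $E=\{t_1\cdots t_s=0\}$ and $\Yy$ is defined by further coordinates $u_1,\ldots,u_r$. There $e_j$ is $t_j$ times a nowhere zero Nash map, for $j\leq s$. So the closure of the image of $\theta$ is, over the cube, a disjoint union of $2^s$ graphs of Nash maps, one over each closed orthant. We may assume that our point lies in the graph corresponding to $O:=\{t_1>0,\ldots,t_s>0\}$.

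The connected set $O$ meets $\Uu$ and misses $E$, so $O\subset M$ and $Y\cap O=O\cap\{u_1\cdots u_r=0\}$. The set $\Int(\Uu)$ is open and closed in $M\setminus Y$, so $\Uu\cap O$ is a non-empty union of sets $O\cap\{\pm u_1\geq0,\ldots,\pm u_r\geq0\}$. Fact \ref{env}(ii), at a point of $O$ where all the $u_i$ vanish, shows that only one of them occurs. After changing signs, near our point we have
\begin{equation}\label{model}
\Qq=\{t_1\geq0,\ldots,t_s\geq0,\,u_1\geq0,\ldots,u_r\geq0\},\qquad\Uu=\Qq\cap\{t_1\cdots t_s\neq0\}.
\end{equation}
Thus $\Qq$ is a Nash manifold with corners, and $\Qq\setminus\Uu$ is a closed union of strata contained in $\partial\Qq$.

{\sc Step 3. Strata.} On a stratum $\Gamma\subset\Qq\setminus\Uu$ the function $\rho$ vanishes. The $E$-monomial function $(p\circ g)^2+\rho^2$ vanishes identically or nowhere on $\Gamma$. Hence each $p\circ\overline g$ has constant sign on $\Gamma$, which completes (ii).

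A stratum of depth $1$ of $\Qq$ is either a stratum of $\Uu$ or lies over exactly one $E_j$. So if two local faces in \eqref{model} belong to the same stratum, both have the form $\{u_i=0\}$. They then meet at points of $\Uu$, whose corners are therefore not divisorial. This proves (iii).
\end{proof}

\section{Strong Nash uniformization of semialgebraic sets}\label{s5}

Let $\Ss$ and $\Uu$ be as in Theorem \ref{main}. Applied directly to $\Uu$, Theorem \ref{comp} would keep its connected components apart. We first join them, wherever an analytic path does, by inserting pieces of exceptional divisors. The difficulty is that the algebraic centers producing these divisors may enter $\Uu$.

\subsection{Joining the components}
\begin{prop}\label{bri}
There exist a $d$-dimensional Nash manifold with corners $\Uu'$, a Nash map $g:\Uu'\to\cl(\Ss)$ and a polynomial $h$ such that:
\begin{itemize}
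\item[(a)] $g^{-1}(\Uu)$ is dense in $\Uu'$, contains $\partial\Uu'$ and is mapped Nash diffeomorphically onto $\Uu$. Moreover, $g(\Int(\Uu'))\subset\Ss$.
\item[(b)] $\Ss_0:=\Ss\cap\{h\neq0\}$ is dense in $\Ss$ and contained in $\Sth(\Ss)$.
\item[(c)] If $V\subset\Ss$ is open and $x,y\in\Ss_0$ are joined by an analytic path in $V$, then the points $g^{-1}(x)$ and $g^{-1}(y)$ lie in the same connected component of $g^{-1}(V)$.
\end{itemize}
\end{prop}
\begin{proof}
{\sc Step 1. Initial preparation.} The set $C:=\cl(\Ss)\setminus\Uu$ is closed and has dimension less than $d$. By \cite[Thm.2.7.2]{bcr} it is a finite union of sets $C_i=\{\phi_{i1}\leq0,\ldots,\phi_{ir}\leq0\}$, where the $\phi_{ij}$ are polynomials. Let ${\mathcal P}$ consist of the $\phi_{ij}$ and the polynomials of a description of $\Ss$.

Let $Z$ be the Zariski closure of $\Ss$, regarded as a variety. Choose a polynomial $h$ such that $Z_h:=Z\setminus V(h)$ is smooth and dense in $Z$, and each member of ${\mathcal P}$ is zero or invertible on each irreducible component of $Z_h$. The signs of ${\mathcal P}$ are locally constant on $Z_h(\R)$. Thus $\Ss_0$ is open and closed in $Z_h(\R)$. This gives (b), and also $\cl(\Ss)\cap\{h\neq0\}=\Ss_0$ and $C\subset\{h=0\}$.

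By Fact \ref{res} there is a blow-up $\pi_1:Z_1\to Z$ over $V(h)$ such that $Z_1$ is smooth and the inverse image of $V(h)$ is an snc divisor. A {\em round} is the following operation: list the pairs of irreducible components of this divisor and, for each pair in turn, blow up the intersection of their current strict transforms. The inverse image of $V(h)$ remains an snc divisor. Let $\pi:Z'\to Z$ be the result of $2d$ rounds, and put $E:=\pi^{-1}(V(h))$.

Consider an analytic arc that meets the divisor at $t=0$ and is not contained in it. Let $\kappa$ be the order along the arc of a reduced equation of the divisor. Blowing up an intersection $\{z_1=z_2=0\}$ through the origin of the arc lowers $\kappa$ by $\min\{\operatorname{ord}z_1,\operatorname{ord}z_2\}\geq1$, and other blow-ups leave $\kappa$ unchanged. Hence each round lowers $\kappa$ as long as the origin lies on two components. Consequently:
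\begin{itemize}
\item[$(*)$] an arc of $Z_1(\R)$ with $1\leq\kappa\leq2d$ lifts to an arc of $Z'(\R)$ whose origin lies on exactly one component of $E$.
\end{itemize}

Let $H$ be the set of points $x'\in Z'(\R)$ such that $x'$ lies on exactly one component of $E$, $\pi(x')\in\Ss\cap C$, and both local sides of $E$ at $x'$ lie in $\pi^{-1}(\Ss_0)$. The pull-back of each member of ${\mathcal P}$ is locally zero or $E$-monomial, so its sign is locally constant on the smooth part of $E(\R)$. Therefore
$$
W:=\pi^{-1}(\Ss_0)\cup H
$$
is an open semialgebraic subset of $Z'(\R)$. We shall glue $W$ and $\Uu$ along $\Ss_0$.

{\sc Step 2. An equation of $C$.} We refine Mostowski's construction \cite[Lem.6]{mo}. We claim: {\em there is a semialgebraic function $q$ on $\R^m$, positive and Nash on $\R^m\setminus C$, such that $q\circ\pi$ is Nash and divisible by $h\circ\pi$ near each point of $H$}.

Let $\nu$ be an odd integer greater than twice each multiplicity of $h\circ\pi$ along $E$, and put $\psi_{ij}:=\phi_{ij}^\nu-h^2$. Define $q_i(x)$ as the unique real solution of
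\begin{equation}\label{fix}
q_i=h^4+\sum_{j=1}^r\Big(\psi_{ij}+\sqrt{\psi_{ij}^2+(q_i/2r)^2}\Big).
\end{equation}
The right-hand side is non-negative and $\frac12$-Lipschitz in $q_i$, so $q_i$ is a well-defined non-negative semialgebraic function. It vanishes exactly where $h=0$ and all $\psi_{ij}\leq0$, that is, on $C_i$. Outside $C_i$ it is Nash, by the implicit function theorem.

Let $x'\in H$ with $\pi(x')\in C_i$. We work with germs at $x'$ and omit $\pi$. If $\phi_{ij}(x')<0$, then $\psi_{ij}$ is a negative unit. If $\phi_{ij}(x')=0$, an equation of $E$ divides $\phi_{ij}$, and by the choice of $\nu$ the germ $\psi_{ij}$ is $h^2$ times a negative unit. In both cases $\psi_{ij}\leq0$ near $x'$, and $\omega_j:=h^2/\psi_{ij}$ is a Nash germ.

Substitute $q_i=h^4y$ in \eqref{fix}. The $j$th summand becomes
$$
-\psi_{ij}\Big(\sqrt{1+h^4\omega_j^2y^2/4r^2}-1\Big),
$$
which is $h^6$ times a Nash germ at $(x',y=1)$. So \eqref{fix} follows from an equation $y=1+h^2G(\cdot,y)$, with $G$ a Nash germ. As $h(x')=0$, this has a Nash solution with $y(x')=1$. By uniqueness, $q_i=h^4y$ near $x'$. Each point of $H$ lies over some $C_i$, so $q:=\prod_iq_i$ proves the claim.

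{\sc Step 3. Gluing.} Since $\pi$ is a blow-up over $V(h)$, the variety $Z'\subset Z\times\PP^k$ is the closure of the graph of $[p_0:\cdots:p_k]$, for polynomials $p_i$ whose ideal on $Z$ contains a power $h^L$. Multiplying them by $h$ and increasing $L$, we may assume that all the $p_i$ vanish on $\{h=0\}$. Consider the Nash embedding
$$
\iota:\R^m\setminus C\to\R^m\times\R\PP^{k+1},\quad x\mapsto\big(x,[p_0(x):\cdots:p_k(x):q(x)^L]\big),
$$
and put $\infty:=[0:\cdots:0:1]$.

Near each point of $W$, one of the $p_i\circ\pi$ divides the others and $h^L\circ\pi$. By {\sc Step 2} it also divides $q^L\circ\pi$. Thus $\iota\circ\pi$ extends from $\pi^{-1}(\Ss_0)$ to a Nash map $\iota':W\to\R^m\times(\R\PP^{k+1}\setminus\{\infty\})$. Its composition with the projection from $\infty$ is the inclusion of $W$, so $\iota'$ is a Nash embedding.

Let $\Uu':=\iota(\Uu)\cup\iota'(W)$ and let $g$ be the projection to $\R^m$. Both sets
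$$
\iota(\Uu)=\Uu'\setminus g^{-1}(C)\quad\text{and}\quad\iota'(W)=\Uu'\setminus(\R^m\times\{\infty\})
$$
are open in $\Uu'$. Hence $\Uu'$ is a Nash manifold with corners and (a) holds.

{\sc Step 4. Analytic paths.} Let $\gamma$ be a path as in (c). The function $h\circ\gamma$ has finitely many zeros. It is enough to show that, for each zero $t_0$, the two halves of $\gamma$ at $t_0$ lift to the same component of $g^{-1}(V)$. This is clear if $\gamma(t_0)\in\Uu$, so assume $\gamma(t_0)\in\Ss\cap C$.

Lift $\gamma$ to an analytic path $\gamma_1$ in $Z_1(\R)$. Take a small coordinate cube centered at $\gamma_1(t_0)$, in which the divisor is $\{z_1\cdots z_s=0\}$. The two halves of $\gamma_1$ lie in open orthants
$$
O_\pm=\{\epsilon^\pm_1z_1>0,\ldots,\epsilon^\pm_sz_s>0\},
$$
which are contained in $\pi_1^{-1}(\Ss_0\cap V)$ if the cube is small. If $O_+=O_-$ we are done. Otherwise consider, as in \cite[Lem.4.1]{cf}, the arc
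$$
\beta(t):=(\epsilon_1^+t^{a_1},\ldots,\epsilon_s^+t^{a_s},0,\ldots,0),
$$
where $a_i:=2$ if $\epsilon_i^+=\epsilon_i^-$ and $a_i:=1$ otherwise. It goes from $O_-$ to $O_+$.

By $(*)$ the origin $x'$ of the lift of $\beta$ lies on exactly one component of $E$. Each local side of $E$ at $x'$ is connected, so it maps into a single open orthant. Hence one side maps into $O_+$ and the other into $O_-$. As $\pi(x')=\gamma(t_0)$, we get $x'\in H$. The lift of $\beta$ therefore lies in $W\cap\pi^{-1}(V)$ and joins the two orthants there.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
{\sc Step 1. Construction of $\Qq$.} Take $\Uu'$, $g$ and $h$ from Proposition \ref{bri}. Let $\sigma:\R^m\to{\mathbb S}^m\setminus\{p_N\}$ be the inverse of the stereographic projection. Apply Theorem \ref{comp} to $\sigma\circ g$ and $A:=\sigma(\Ss)$, and remove the inverse image of $p_N$. We obtain a Nash manifold with corners $\Qq$, in which $\Uu'$ is open and dense, and a proper Nash extension $f:\Qq\to\R^m$ of $g$. By density and properness, $f(\Qq)=\cl(\Ss)$.

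The set $f^{-1}(\Ss)$ contains $\Int(\Qq)=\Int(\Uu')$. It meets $\partial\Uu'$ in a union of strata because $\Uu\subset\Cor(\Ss)$, and it meets $\Qq\setminus\Uu'$ in a union of strata by Theorem \ref{comp}(ii). So it is a dense union of strata of $\Qq$.

Let $z\in f^{-1}(\Uu)$ and choose points $z_n\in g^{-1}(\Uu)$ converging to $z$. Then $g(z_n)\to f(z)$ in $\Uu$, so $z_n\to g^{-1}(f(z))$. Hence $f^{-1}(\Uu)=g^{-1}(\Uu)$, and (ii) follows.

{\sc Step 2. Components.} Let $D$ be a connected component of $f^{-1}(V)$. The set $f(D)$ is connected by analytic paths by Fact \ref{path}, and it is closed in $V$ by properness. It contains a point $x\in\Ss_0$, because $f^{-1}(\Ss_0)$ is dense. As $x$ has only one inverse image, it lies in the image of no other component.

Let $\gamma$ be an analytic path in $V$ starting at $x$. For all but finitely many $t$ we have $\gamma(t)\in\Ss_0$, and then $\gamma(t)\in f(D)$ by Proposition \ref{bri}(c). Since $f(D)$ is closed, it contains the whole path. Thus $f(D)$ is the set of points that can be joined to $x$ by an analytic path in $V$.

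A component of $V$ connected by analytic paths that contains $x$ is therefore contained in $f(D)$, and equals it by maximality. The sets $f(D)$ are pairwise different and cover $V$, so by irredundancy they are all the components. This proves (iii).

{\sc Step 3. Algebraic model.} If $\Uu$ has divisorial corners, so has $\Uu'$, which has the same boundary, and so has $\Qq$ by Theorem \ref{comp}(iii). Let $(M,Y)$ be an envelope of $\Qq$ to which $f$ extends and all of whose connected components meet $\Qq$. By Fact \ref{am} we may assume that $M\subset X_0(\R)$ and that $f:X_0\to{\mathbb A}^m$ is a morphism. In the divisorial case we also make the Nash snc divisor $Y$ algebraic.

Embed $X_0$ in some $\PP^l$ and let $X_1\supset X_0$ be the closure of the graph of $f$ in ${\mathbb A}^m\times\PP^l$. Apply Fact \ref{res} with $B:=X_1\setminus X_0$, taking as divisor the closure of the algebraic model of $Y$ in the divisorial case, and the empty set otherwise. We get a smooth variety $X'\supset X_0$, closed in some ${\mathbb A}^m\times\PP^{l'}$.

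Then $X:=X'(\R)\subset\R^m\times\R\PP^{l'}\subset\R^n$ is a non-singular real algebraic set of pure dimension $d$. The projection to $\R^m$ is a proper polynomial map on $X$ that extends $f$. Its image lies in $\Szar$, because $\Qq$ is Zariski dense in $X$. The set $\Qq$ is closed in $X$ because $f|_\Qq$ is proper, and together with {\sc Step 1} this gives (i). In the divisorial case the Zariski closure of $\partial\Qq$ is a union of components of an snc divisor, which gives (iv).
\end{proof}

\subsection{Application: uniformization with connected fibers}
\begin{proof}[Proof of Corollary {\rm\ref{fib}}]
We write $f$ for $f|_{\Ss^\bullet}$.

(a)$\Rightarrow$(b). Suppose a fiber $f^{-1}(x)$ is covered by two disjoint open sets that both meet it. By properness they cover $f^{-1}(V)$ for some open semialgebraic neighborhood $V$ of $x$ connected by analytic paths. This contradicts Theorem \ref{main}(iii).

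(b)$\Rightarrow$(c) is clear. For (c)$\Rightarrow$(a), the inverse image of a connected open semialgebraic set $V$ under a proper surjection with connected fibers is connected. By Fact \ref{path} it is connected by analytic paths, and hence so is $V$.

Next, let $\Ss$ be a chessboard set and $x\in\Ss$. The trace $V$ of $\Ss$ on a small coordinate cube centered at $x$ lies between a union of open orthants and its closure. Each orthant is convex. Any two of them are joined in $V$ by a path
$$
[-1,1]\to V,\quad t\mapsto(c_1t^{a_1},\ldots,c_dt^{a_d}),\qquad a_i\in\{1,2\},
$$
whose end points lie in $\Ss_0$ for a generic choice of the $c_i$. By Proposition \ref{bri}(c), the dense set $f^{-1}(V\cap\Ss_0)$ lies in one connected component of $f^{-1}(V)$. So $f^{-1}(V)$ is connected and $V$ is connected by analytic paths.

Finally, assume (b). Then $f$ is bijective on $\pi_0$, and we may suppose that $\Ss$ is connected. The pull-back to $\Ss^\bullet$ of the universal covering of $\Ss$ maps properly onto that covering with connected fibers. It is therefore connected, which means that $f$ is surjective on $\pi_1$.
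\end{proof}

\subsection{The fundamental group cannot be preserved}
\begin{proof}[Proof of Theorem {\rm\ref{pi}}]
{\sc Step 1. Construction of $\Ss$.} Let $K$ be the barycentric subdivision of a finite connected simplicial complex with fundamental group $\Z/3$. A set of vertices of $K$ spans a simplex if and only if its members are pairwise joined by edges. Let $T$ be a spanning tree of $K$.

For each pair $e=\{v,w\}$ of distinct vertices that is not an edge of $T$, define squares $B_u^e\subset\R^2$ as follows. Put $B_u^e:=[-2,2]^2$ if $u\notin e$, and
$$
(B_v^e,B_w^e):=\begin{cases}([0,2]^2,[-2,0]^2)&\text{if $e$ is an edge of $K$,}\\([1,2]^2,[-2,-1]^2)&\text{otherwise.}\end{cases}
$$
Let $B_u:=\prod_eB_u^e\subset\R^d$ and $\Ss:=\bigcup_uB_u$. This is a compact chessboard set for the divisor formed by the hyperplanes $\{x_i=c\}$, with $c\in\{0,\pm1,\pm2\}$. The intersection $B_v\cap B_w$ has dimension $d$ for the edges of $T$, has dimension $d-2$ for the other edges of $K$, and is empty otherwise.

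Boxes with sides parallel to the axes that meet pairwise have a common point. So the nerve of the closed boxes is $K$ and the nerve of their interiors is $T$. By the nerve theorem, $\Ss$ is homotopy equivalent to $K$, and the union $O$ of the open boxes is contractible.

The set $\Sth(\Ss)$ is the interior of $\Ss$ in $\R^d$. Each point of $\Sth(\Ss)\setminus O$ lies on at least one of the hyperplanes. If it lay on only one, two boxes would touch along it from opposite sides and meet in dimension $d-1$, which does not happen. Hence $\Sth(\Ss)\setminus O$ has codimension at least $2$, and $\Sth(\Ss)$ is connected and simply connected.

{\sc Step 2. The critical set.} Let $f:\Qq\to\Ss$ be as in the statement. The manifold $M:=\Int(\Qq)$ is connected, has dimension $d$, contains $f^{-1}(\Sth(\Ss))$ and satisfies $\pi_1(M)\cong\pi_1(\Qq)$. A point of $M$ where $df$ is invertible is mapped to the interior of $\Ss$. Thus $\Sigma:=M\setminus f^{-1}(\Sth(\Ss))$ is exactly the critical set of $f|_M$. It is a proper analytic subset of $M$, and $M\setminus\Sigma\cong\Sth(\Ss)$ is connected and simply connected.

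If $\dim\Sigma\leq d-2$, then $\pi_1(M\setminus\Sigma)\to\pi_1(M)$ is surjective, so $\pi_1(\Qq)$ is trivial. If $\dim\Sigma=d-1$, then $\Sigma$ has a fundamental class modulo $2$ in Borel--Moore homology \cite{bh}. Intersection with it defines a homomorphism $\pi_1(M)\to\Z/2$. As $M\setminus\Sigma$ is connected, some loop meets $\Sigma$ exactly once, transversally and at a generic point. The homomorphism is therefore surjective, and its kernel has index $2$.
\end{proof}

\begin{thebibliography}{BCR}
\bibitem[BBR]{bbr} A. Belotto da Silva, E. Bierstone, R. Ronzon Lavie: Partial desingularization. arXiv:2211.15713.
\bibitem[BM]{bm} E. Bierstone, P.D. Milman: Resolution except for minimal singularities I. {\em Adv. Math.} {\bf231} (2012), 3022--3053.
\bibitem[BP]{bp} E. Bierstone, A. Parusi\'nski: Global smoothing of a subanalytic set. {\em Duke Math. J.} {\bf167} (2018), 3115--3128.
\bibitem[BCR]{bcr} J. Bochnak, M. Coste, M.-F. Roy: {\em Real algebraic geometry}. Springer (1998).
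\bibitem[BH]{bh} A. Borel, A. Haefliger: La classe d'homologie fondamentale d'un espace analytique. {\em Bull. Soc. Math. France} {\bf89} (1961), 461--513.
\bibitem[BV]{bv} A. Bravo, O. Villamayor: A strengthening of resolution of singularities in characteristic zero. {\em Proc. London Math. Soc.} {\bf86} (2003), 327--357.
\bibitem[CF1]{cf} A. Carbone, J.F. Fernando: Nash uniformization of chessboard sets by Nash manifolds with corners. arXiv:2306.08093.
\bibitem[CF2]{cf2} A. Carbone, J.F. Fernando: Nash approximation of differentiable semialgebraic maps. arXiv:2601.13164.
\bibitem[CS]{cs} M. Coste, M. Shiota: Nash functions on noncompact Nash manifolds. {\em Ann. Sci. \'Ecole Norm. Sup.} {\bf33} (2000), 139--149.
\bibitem[Fe]{fe} J.F. Fernando: On Nash images of Euclidean spaces. {\em Adv. Math.} {\bf331} (2018), 627--719.
\bibitem[FGR]{fgr} J.F. Fernando, J.M. Gamboa, J.M. Ruiz: Finiteness problems on Nash manifolds and Nash sets. {\em J. Eur. Math. Soc.} {\bf16} (2014), 537--570.
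\bibitem[FS]{fs} G. Fichou, M. Shiota: Analytic equivalence of normal crossing functions on a real analytic manifold. arXiv:0811.4569.
\bibitem[Hi]{hi} H. Hironaka: Resolution of singularities of an algebraic variety over a field of characteristic zero I, II. {\em Ann. of Math.} {\bf79} (1964), 109--326.
\bibitem[Ko]{ko} J. Koll\'ar: {\em Singularities of the minimal model program}. Cambridge Univ. Press (2013).
\bibitem[Mo]{mo} T. Mostowski: Some properties of the ring of Nash functions. {\em Ann. Scuola Norm. Sup. Pisa} {\bf3} (1976), 245--266.
\bibitem[RG]{rg} M. Raynaud, L. Gruson: Crit\`eres de platitude et de projectivit\'e. {\em Invent. Math.} {\bf13} (1971), 1--89.
\bibitem[Sh]{sh} M. Shiota: {\em Nash manifolds}. Lecture Notes in Math. {\bf1269}, Springer (1987).
\bibitem[Sz]{sz} E. Szab\'o: Divisorial log terminal singularities. {\em J. Math. Sci. Univ. Tokyo} {\bf1} (1994), 631--639.
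\bibitem[W]{wl} J. W{\l}odarczyk: Resolution except for the normal-crossing locus and Galois actions. arXiv:2602.14266.
\end{thebibliography}

\end{document}
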